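\documentclass{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{ccl}[thm]{Conclusion}

\def\CG{{\mathcal{G}}}
\def\CF{{\mathcal{F}}}
\def\CZ{{\mathcal{Z}}}
\def\ZZ{{\mathbb{Z}}}
\def\wt{\widetilde}

\begin{document}

\title{\bf The graphs with a bounded $k$-th eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Hoffman described the classes of graphs in which the smallest eigenvalue is bounded from below,
and Howes did the same for an upper bound on the second largest eigenvalue.
We solve this problem for the $k$-th smallest and the $k$-th largest eigenvalue, for every $k$.
The answer is given both by finitely many families of forbidden induced subgraphs
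and by a decomposition of the adjacency matrix.
For signed graphs there is no finite list of this kind.
\end{abstract}

\section{Introduction}

Let $G$ be a graph with adjacency matrix $A$.
A {\em mixed extension} of $G$ is obtained by replacing every vertex by a clique or a coclique,
where two of these sets are completely joined if the original vertices are adjacent,
and have no edges between them otherwise (see~\cite{Ha}).
By interlacing, a lower bound on the $k$-th smallest eigenvalue of $A$ is inherited by induced subgraphs,
and so is an upper bound on the $k$-th largest one.
So one may ask which induced subgraphs are responsible for such an eigenvalue being large in absolute value,
and what the graphs without them look like.

Two cases were settled more than fifty years ago.
Hoffman~\cite{Ho} proved that the smallest eigenvalue is bounded on a class of graphs
if and only if, for some $t$, the class avoids two induced subgraphs:
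the star $K_{1,t}$, and $K_{2t}$ with an extra vertex adjacent to half of it.
He also showed that these graphs are, up to a change of bounded degree,
unions of cliques with every vertex in a bounded number of them.
Howes~\cite{Hw} found a finite list of forbidden families for the second largest eigenvalue.
Hoffman's structure theorem was refined by Kim, Koolen and Yang~\cite{KKY},
and a version for signed graphs was recently given by Cao, Koolen, Liu and Yang~\cite{CKLY}.
For the other positions in the spectrum there are results for special values of the bound.
For example, Torga\v{s}ev~\cite{T} proved that the graphs with a given number of negative eigenvalues
are coclique extensions of finitely many graphs.
As far as we know, the problem for an arbitrary bound has remained open,
even for the second smallest and the third largest eigenvalue.

Here we solve it for all positions at both ends of the spectrum.
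Our approach resembles the method by which Haemers and Topcu~\cite{HT},
following~\cite{CHVW}, classified the signed graphs with two eigenvalues different from $\pm1$.
They use a positive semi-definite matrix to show that the other vertices can be attached to a clique in only a few ways.
Each matrix they end up with is a sum of constant blocks and a matrix with small eigenvalues,
and the exceptional eigenvalues are those of a quotient matrix.
In our situation no positive semi-definite matrix is available at the outset.
We obtain a local substitute by first locating a small subgraph that accounts for the exceptional eigenvalues.
After that, two similar steps apply to all large cliques and cocliques at once.
Treating a large clique as one new vertex is Hoffman's idea~\cite{Ho} (see also~\cite{KKY}),
and sets that no vertex can split evenly also play a central role in~\cite{MS}.

The proofs use interlacing, Schur complements and equitable partitions (see~\cite{BH}),
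Ramsey's theorem, and Dickson's lemma~\cite{D}.
The latter says that every infinite sequence in $\ZZ_{\geq0}^m$
has a term which is coordinatewise at most some later term.
We write $J$ for the all-ones matrix, and $n_-(M)$ for the number of negative eigenvalues of a symmetric matrix $M$.
An index of a matrix is identified with the corresponding unit vector.

\section{Main result}

A {\em pattern} $F$ is a symmetric $(0,1)$-matrix $Q$ in which every index is declared {\em heavy} or {\em light},such that $Q_{ii}=0$ if $i$ is light.
A {\em subpattern} is a principal submatrix.
For $t\geq1$ the graph $F(t)$ has a {\em part} for every index.
The part of a light index is a single vertex.
The part of a heavy index $h$ is a clique of order $t$ if $Q_{hh}=1$, and a coclique of order $t$ if $Q_{hh}=0$.
Distinct parts $i$ and $j$ are completely joined if $Q_{ij}=1$, and have no edges between them if $Q_{ij}=0$.
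So $F(t)$ is a mixed extension of a fixed graph.

To treat both ends of the spectrum together, we fix a real number $\gamma$ and study $A+\gamma J$.
Let $I_\ell$ be the diagonal matrix with ones at the light indices and zeros elsewhere, and define
\[
\nu(F)=\min_{\Lambda\geq0}\ n_-(Q+\gamma J+\Lambda I_\ell).
\]
For $k\geq0$, let $\CF=\CF(k,\gamma)$ be the set of patterns (up to isomorphism) with $\nu(F)>k$
that have no proper subpattern with this property.

\begin{thm}\label{main}
The set $\CF$ is finite, and for every class $\CG$ of graphs the following are equivalent.
\begin{enumerate}
\item[$(i)$]
There is a number $\lambda$ such that for every graph in $\CG$
the matrix $A+\gamma J$ has at most $k$ eigenvalues less than $-\lambda$.
\item[$(ii)$]
There is an integer $t$ such that no graph in $\CG$ has an induced subgraph $F(t)$ with $F\in\CF$.
\item[$(iii)$]
There is a number $\Delta$ such that for every graph in $\CG$ we can write
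\[
A+\gamma J=B+NN^\top+E,
\]
where
\begin{itemize}
\item $B$ is symmetric, has constant blocks with respect to a vertex partition into at most $\Delta$ cells,
has entries in $\gamma+\ZZ$ of absolute value at most $\Delta$, and satisfies $n_-(B)\leq k$;
\item $N$ is a $(0,\pm1)$-matrix with at most $\Delta$ nonzero entries in each row;
\item $E$ is a symmetric integral matrix with absolute row sums at most $\Delta$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
Assume $(iii)$.
Then $n_-(B+NN^\top)\leq k$ and $E$ has norm at most $\Delta$, so $(i)$ holds with $\lambda=\Delta$.
Once $\CF$ is known to be finite, $(ii)$ follows from $(i)$ by interlacing and Lemma~\ref{extension} below.
We prove the finiteness in Section~\ref{minimal},
and the implication from $(ii)$ to $(iii)$ in Sections~\ref{restrictions} to~\ref{decomposition}.
\end{proof}

For $\gamma=0$ the theorem deals with the $(k+1)$-th smallest eigenvalue of $A$.
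If $\overline{A}$ is the adjacency matrix of the complement, then $\overline{A}-J=-A-I$.
So the choice $\gamma=-1$ gives the other end of the spectrum.

\begin{cor}\label{largest}
For a class $\CG$ of graphs the following are equivalent.
\begin{enumerate}
\item[$(i)$] The $(k+1)$-th largest eigenvalue is bounded from above on $\CG$.
\item[$(ii)$] For some $t$, no graph in $\CG$ contains the complement of $F(t)$ as an induced subgraph,
for any of the finitely many $F\in\CF(k,-1)$.
\item[$(iii)$] For some $\Delta$, every graph in $\CG$ has $A=B-NN^\top+E$ with $B$, $N$ and $E$ as in Theorem~\ref{main},
except that $B$ is integral and has at most $k$ positive, instead of negative, eigenvalues.
\end{enumerate}
\end{cor}

In the same way $\gamma=-\frac12$ covers the Seidel matrix $J-I-2A$.
Hoffman's case is $(k,\gamma)=(0,0)$, and that of Howes is $(k,\gamma)=(1,-1)$.
Note that $k$ is the same in all three statements, and that $\CF$ does not depend on $\lambda$.
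The list $\CF$ may contain redundant members, because $F(t)$ can be an induced subgraph of $F'(t)$ without $F$ being a subpattern of $F'$.

\section{Preliminaries}

For vectors $x$ and $y$ indexed by a pattern we put
\[
[x,y]=x^\top(Q+\gamma J)y\quad\mbox{and}\quad[x,y]_\Lambda=[x,y]+\Lambda\,x^\top I_\ell\,y.
\]

\begin{lem}\label{formula}
Let $\Gamma$ and $C$ be symmetric, and
$M_\Lambda=\left[\begin{array}{cc}\Gamma&X\\X^\top&C+\Lambda I\end{array}\right]$.
Then $n_-(M_\Lambda)$ is non-increasing in $\Lambda$, and for large $\Lambda$ it equals
$n_-(\Gamma)+\dim X^\top(\ker\Gamma)$.
\end{lem}

\begin{proof}
The first claim is clear.
Choose a basis such that $\Gamma=\Gamma_1\oplus O$ with $\Gamma_1$ nonsingular,
and let $Y$ consist of the rows of $X$ that belong to $\ker\Gamma$.
The Schur complement of $\Gamma_1$ is
$\left[\begin{array}{cc}O&Y\\Y^\top&C'+\Lambda I\end{array}\right]$
for some $C'$ independent of $\Lambda$.
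If $\Lambda$ is large, then $C'+\Lambda I$ is positive definite,
and its Schur complement $-Y(C'+\Lambda I)^{-1}Y^\top$ has $\mathrm{rank}\,Y$ negative eigenvalues.
\end{proof}

We record three properties of $\nu$.
By interlacing, deleting an index lowers $\nu$ by $0$ or $1$.
If two heavy indices have the same row in $Q$, then deleting one of them does not change $\nu$.
Finally, by keeping only a column basis of $Y$ in the proof above,
we can delete all but at most $\nu(F)$ light indices without changing $\nu$.

\begin{lem}\label{extension}
Let $A_t$ be the adjacency matrix of $F(t)$.
If $\nu(F)>k$, then for every $\lambda$ and all large $t$ the matrix $A_t+\gamma J$ has more than $k$ eigenvalues less than $-\lambda$.
If $\nu(F)\leq k$, then there is a $\lambda$ for which this happens for no $t$.
\end{lem}

\begin{proof}
We may take $\lambda>1$.
The parts form an equitable partition, and $A_t+\gamma J+\lambda I$ is positive definite on the vectors with sum zero on every part.
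For the vectors that are constant on the parts we use the characteristic vectors, divided by the sizes of the parts, as a basis.
This gives
\[
n_-(A_t+\gamma J+\lambda I)=n_-(Q+\gamma J+\lambda I_\ell+D_t),
\]
where $D_t$ is diagonal with entry $(\lambda-Q_{hh})/t>0$ at a heavy index $h$, and $0$ elsewhere.
The right hand side is at most $n_-(Q+\gamma J+\lambda I_\ell)$, with equality for large $t$.
\end{proof}

The next lemma replaces the usual list of small forbidden subgraphs.

\begin{lem}\label{raise}
Let $F_0$ be a subpattern of $F$, and let $y$ be a vector supported on heavy indices,
such that $[y,i]=0$ for all indices $i$ of $F_0$.
Suppose that $[y,y]<0$, or that $[y,y]=0$ and $[y,p]\neq0$ for some index $p$.
Then the subpattern formed by $F_0$, the support of $y$ and (in the second case) $p$ has $\nu\geq\nu(F_0)+1$.
\end{lem}

\begin{proof}
Fix $\Lambda\geq0$, and take a subspace $U$ of dimension $\nu(F_0)$, supported on $F_0$,
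on which $[\cdot,\cdot]_\Lambda$ is negative definite.
We have $[y,x]_\Lambda=[y,x]$ for all $x$, so $y$ is orthogonal to $U$.
In the first case we add $y$ to $U$.
In the second case, let $p'$ be $p$ minus its projection on $U$.
Then $p'+sy$ is orthogonal to $U$, and its norm $[p',p']_\Lambda+2s[y,p]$ is negative for a suitable $s$.
So we can add $p'+sy$ to $U$.
\end{proof}

When some heavy indices have been given colours, we call a vector {\em balanced}
if it is supported on these indices and has sum zero on every colour.
For a balanced $y$ we have $[y,x]=y^\top Qx$.

\section{The minimal patterns}\label{minimal}

\begin{prp}\label{finite}
For every $j\geq0$ there are only finitely many minimal patterns with $\nu\geq j$.
\end{prp}

\begin{proof}
We use induction on $j$. For $j=0$ there is just the empty pattern.
Let $F$ be minimal with $\nu(F)\geq j+1$.
In this proof `bounded' means bounded in terms of $j$ and $\gamma$.
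By the properties listed after Lemma~\ref{formula}, we have $\nu(F)=j+1$,
there are at most $j+1$ light indices, and no two heavy indices have the same row.
Take a minimal subpattern $F_0$ with $\nu(F_0)\geq j$,
and let $R$ consist of the indices of $F_0$ and all light indices.
Then $|R|$ is bounded, and we may assume that $F$ has more than $|R|+16$ indices.

Colour each index $h\notin R$ by $Q_{hh}$ and the entries $Q_{hi}$ $(i\in R)$.
The number of colours is bounded, and $[y,i]=0$ whenever $y$ is balanced and $i\in R$.
So Lemma~\ref{raise} and the minimality of $F$ give, for every balanced $y$ with at most $15$ nonzero entries,
\begin{equation}\label{local}
[y,y]\geq0,\quad\mbox{and}\quad[y,y]=0\ \mbox{ only if }\ Qy=0.
\end{equation}
If $h\neq g$ have the same colour, then $Q(h-g)\neq0$, and hence $2Q_{hh}-2Q_{hg}>0$.
Thus $Q$ restricted to a colour with at least two indices is an identity matrix.

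Fix an index $g_C$ in every colour $C$.
For $h\in C$ and a colour $C'$, consider the function $h'\mapsto Q_{hh'}-Q_{g_Ch'}$ on $C'$, which has values in $\{0,\pm1\}$.
Suppose two of these values are each taken on five indices.
Let $y$ be the difference of the averages of the two sets of five, and $x=h-g_C$.
Then $[x,x]=2$, $[y,y]=\frac25$ and $|[x,y]|\geq1$,
so some combination of $x$ and $y$ violates~(\ref{local}).
Therefore the function has the same value $\beta(h,C')$ on all but at most $8$ indices of $C'$.

Divide the colours into cells, according to the numbers $\beta(h,C')$ and $Q_{g_Ch}$ for all $C'$ and $C$.
The number $p$ of cells is bounded.
For any two cells $D$ and $D'$ there is now a number $b(D,D')$ such that
every $h\in D$ satisfies $Q_{hh'}=b(D,D')$ for all but at most $8$ indices $h'\in D'$.
Call a cell large if it has more than $120p$ indices.
For large $D$ and $D'$, more than half of the entries of the corresponding block equal $b(D,D')$,
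and the same holds for $b(D',D)$.
So $b(D,D')=b(D',D)\in\{0,1\}$, and $b(D,D)=0$.
On the union $W$ of the large cells we therefore have $Q=B+E$,
where $B$ has constant blocks $b(D,D')$,
and $E$ is a symmetric $(0,\pm1)$-matrix with unit diagonal and at most $8p$ nonzero entries in each row.

We claim that the relation $E_{hh'}\neq0$ is transitive on $W$.
If not, then there is a vector $x=\pm h_1\pm h_2\pm h_3$ with $x^\top Ex=-1$.
For each $h_i$ choose four more indices from its cell,
such that $E$ vanishes between each of the twelve new indices and the other fourteen.
This can be done one at a time, since every earlier index excludes at most $8p$ candidates.
Obtain $y$ from $x$ by replacing $h_i$ by $h_i$ minus the average of its four companions.
Then $y$ has sum zero on every cell, so $[y,y]=y^\top Ey=-1+\frac34<0$, which contradicts~(\ref{local}).

So $W$ splits into classes of at most $8p$ indices, and $E$ vanishes between different classes.
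The number of indices outside $W$ is bounded.
Number these indices and the cells, and label each $h\in W$ by its cell and its entries outside $W$.
Then $F$ is determined by the subpattern outside $W$, the numbers $b(D,D')$,
and the number of classes of each type,
where the type of a class consists of its labels and its submatrix of $E$.
There are finitely many possibilities for the first two items, and finitely many types.
If there were infinitely many minimal patterns, then by Dickson's lemma one of them would be a proper subpattern of another.
\end{proof}

\begin{ccl}
The set $\CF$ is finite, and every pattern with $\nu>k$ has a subpattern in $\CF$.
\end{ccl}

\section{Restrictions}\label{restrictions}

Let $c\geq5$ be an upper bound for the number of indices of the patterns in $\CF$.
Until the end of Section~\ref{decomposition} we work under the following assumption.

\begin{asm}\label{asm}
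The graph $G$ has no induced subgraph $F(t)$ with $F\in\CF$, where $t\geq2$ is fixed.
\end{asm}

It follows that $G$ has no induced subgraph $F(t')$ with $\nu(F)>k$ and $t'\geq t$.
From now on `bounded' means bounded in terms of $k$, $\gamma$ and $t$, and we write $S=A+\gamma J$.

Put $t_j=32^{k+1-j}\,t$ for $0\leq j\leq k+1$.
Let $j$ be the largest index for which $G$ has an induced subgraph $F_0(t_j)$,
where $F_0$ has at most $5j$ indices and $\nu(F_0)\geq j$.
The empty pattern shows that $j$ exists, and $j\leq k$ by Assumption~\ref{asm}.
Let $R$ be the vertex set of this subgraph, and put $\tau=t_{j+1}$.
We colour every vertex outside $R$ by its neighbourhood in $R$.
Both $|R|$ and the number $q=2^{|R|}$ of available colours are bounded.

\begin{lem}\label{psd}
Let $F_1(\tau)$ be an induced subgraph of $G-R$ in which every part is monochromatic,
and suppose $F_1$ has at most five indices.
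Give the heavy indices the colours of their parts.
Then every balanced $y$ satisfies $[y,y]\geq0$, and if $[y,y]=0$, then $[y,p]=0$ for all indices $p$ of $F_1$.
\end{lem}

\begin{proof}
A vertex of $R$ is adjacent to all or none of the vertices in a part of $F_1(\tau)$.
Since $t_j=2^5\tau$, every heavy part of $F_0(t_j)$ contains $\tau$ vertices with the same neighbours in $F_1(\tau)$.
So $G$ contains $F(\tau)$ for a pattern $F$ that consists of $F_0$ and $F_1$, and has at most $5(j+1)$ indices.
Parts of the same colour have the same neighbours in $R$, so $[y,i]=0$ for all indices $i$ of $F_0$.
If the statement were false, then Lemma~\ref{raise} would give $\nu(F)\geq j+1$, contrary to the choice of $j$.
\end{proof}

\section{Large cliques and cocliques}\label{clusters}

Define
\[
L=\max\{c,\,2q\tau+1\},\qquad T_0=4L\tau(\tau+1),\qquad T_1=4T_0(\tau+1).
\]
A {\em cluster} is a monochromatic coclique of order $T_0$, or a monochromatic clique of order $T_1$, in $G-R$.
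Clusters may overlap.
First we show that there are essentially just two ways in which a vertex or a cluster can be attached to a cluster.

\begin{lem}\label{format}
Let $v$ be a vertex, and let $H$ and $K$ be clusters.
\\
$(i)$ There is a number $[v,H]\in\{\gamma,\gamma+1\}$ such that $S_{vu}=[v,H]$ for all but at most $\tau$ vertices $u\in H$.
\\
$(ii)$ There is a number $[H,K]\in\{\gamma,\gamma+1\}$ such that $[u,K]=[H,K]$ for all but at most $\tau$ vertices $u\in H$.
Moreover $[H,K]=[K,H]$.
\end{lem}

\begin{proof}
$(i)$ This is clear if $v\in R$ or $v\in H$.
Otherwise, suppose $v$ has $\tau$ neighbours and $\tau$ non-neighbours in $H$.
Take these two sets as heavy parts and $v$ as a light part.
The difference $y$ of the two heavy indices has $[y,y]=0$ and $[y,v]\neq0$, which contradicts Lemma~\ref{psd}.

$(ii)$ Suppose both values of $[u,K]$ occur for $\tau+1$ vertices $u\in H$.
Since $|K|>2\tau(\tau+1)$, some $u'\in K$ has $S_{uu'}=[u,K]$ for all these $2\tau+2$ vertices.
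Then $u'$ and $H$ violate~$(i)$. So $[H,K]$ exists.
At most $\tau|K|+\tau|H|<\frac12|H||K|$ pairs $(u,u')\in H\times K$ have $S_{uu'}\neq[H,K]$.
The same is true for $[K,H]$, so the two numbers are equal.
\end{proof}

We collect these numbers in one large pattern $F_G$.
Its heavy indices are the clusters, its light indices are the vertices of $G$,
and the entries of $Q+\gamma J$ are $[H,K]$, $[v,H]$ and $[u,v]=S_{uv}$.
Note that $Q_{HH}=1$ if $H$ is a clique, and $Q_{HH}=0$ if $H$ is a coclique.
Small subpatterns of $F_G$ really occur in $G$:

\begin{lem}\label{clean}
Let $H_1,\ldots,H_a$ be clusters and $v_1,\ldots,v_b$ vertices,
and suppose $(2a\sigma+b)(\tau+1)<|H_i|$ for all $i$, where $\sigma\geq1$.
Then there are disjoint $\sigma$-subsets $H_i'\subset H_i$, containing none of $v_1,\ldots,v_b$, such that
$S_{uv_l}=[v_l,H_i]$ for $u\in H_i'$, and $S_{uu'}=[H_i,H_l]$ for distinct $u\in H_i'$ and $u'\in H_l'$.
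\end{lem}

\begin{proof}
We choose the vertices one by one.
A new vertex $u\in H_i$ is required to satisfy $[u,H_l]=[H_i,H_l]$ for all $l$.
We also require $u\neq z$ and $S_{zu}=[z,H_i]$ for every $z$ that is one of the $v_l$ or has been chosen before.
By Lemma~\ref{format} this excludes at most $a\tau+(a\sigma+b)(\tau+1)<|H_i|$ vertices.
The sets obtained have the stated properties.
\end{proof}

In particular, $G$ contains $F(\tau)$ for every subpattern $F$ of $F_G$ with at most $L$ indices.
So $F_G$ has no subpattern in $\CF$, and we can apply Lemma~\ref{psd} to any five indices of $F_G$ other than the vertices of $R$.
For $v\in R$ the number $[v,H]$ depends only on the colour of $H$, so $[v,y]=0$ for every balanced $y$.
For linear combinations of clusters we write $y\equiv y'$ if $[y-y',p]=0$ for every vertex and every cluster $p$.

\begin{ccl}\label{tame}
We have $\nu(F_G)\leq k$.
If $y$ is a balanced combination of at most four clusters, then $[y,y]\geq0$, and $[y,y]=0$ implies $y\equiv0$.
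\end{ccl}

\section{The decomposition}\label{decomposition}

\subsection{The matrix $N$}

For clusters $H$ and $K$ of the same colour we have $[H-K,H-K]=Q_{HH}+Q_{KK}-2Q_{HK}$.
So Conclusion~\ref{tame} leaves the following possibilities.
\begin{itemize}
\item Both are cocliques, $Q_{HK}=0$ and $H\equiv K$.
\item One is a clique and the other a coclique, $Q_{HK}=0$ and $[H-K,H-K]=1$.
\item Both are cliques, and either $Q_{HK}=0$ and $H\not\equiv K$, or $Q_{HK}=1$ and $H\equiv K$.
\end{itemize}
Call a colour $C$ {\em rich} if it contains a cluster which is a coclique, and fix one such cluster $O_C$.
The other colours are {\em poor}.
A poor colour has fewer than $T_0$ pairwise inequivalent clusters.
Indeed, Lemma~\ref{clean} with $\sigma=1$ applies to $T_0$ inequivalent cliques because $2T_0(\tau+1)<T_1$,
and it would produce a coclique of order $T_0$.

Consider the vectors $H-O_C$, where $H$ is a clique cluster of a rich colour $C$.
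They have norm $1$ and integral inner products.
If $e$ and $e'$ are two of them, then $e+e'$ and $e-e'$ are balanced combinations of at most four clusters.
Hence $[e,e']\in\{0,\pm1\}$, and $[e,e']=\pm1$ implies $e\equiv\pm e'$.
Choose a maximal orthonormal family $e_1,\ldots,e_m$ among these vectors, say $e_a=H_a-O_{C_a}$.
Then each of the vectors $H-O_C$ is equivalent to $\pm e_a$ for some $a$.
For a vertex or cluster $p$ we put
\[
N_{pa}=[p,e_a]\in\{0,\pm1\},
\]
and we let $N$ be the matrix formed by the rows that belong to vertices.

\begin{lem}\label{weight}
For every vertex or cluster $p$ there are at most $q\tau$ indices $a$ with $N_{pa}\neq0$.
\end{lem}

\begin{proof}
Otherwise there are $\tau$ such indices $a$ with the same colour $C_a=C$.
If $p$ is a cluster, then by Lemma~\ref{format}$(ii)$ some vertex of $p$ has the same products as $p$
with $O_C$ and the $\tau$ clusters $H_a$.
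So we may assume that $p$ is a vertex, and then $p\notin R$.
The clusters $H_a$ are pairwise inequivalent, so $Q$ vanishes between any two of the clusters $H_a$ and $O_C$.
Apply Lemma~\ref{clean} with $\sigma=\tau$ to these clusters and $p$.
Take the $\tau$ vertices chosen in $O_C$ as one part, and one chosen vertex from each $H_a$ as a second part.
Together they form a monochromatic coclique, and $p$ is adjacent to all of one part and none of the other.
This contradicts Lemma~\ref{psd}.
\end{proof}

\subsection{The partition}

For a cluster $H$ define
\[
\wt H=H-\sum_aN_{Ha}\,e_a.
\]
This is a combination of at most $2q\tau+1\leq L$ clusters, and it is orthogonal to every $e_a$.
The map $H\mapsto\wt H$ extends linearly, respects $\equiv$, and sends each $e_a$ to $0$.
Therefore $\wt H\equiv\wt O_C$ for all clusters $H$ of a rich colour $C$.

Let $\CZ$ consist of the clusters $O_C$, together with one cluster from each equivalence class in each poor colour.
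Then $|\CZ|\leq qT_0$, and for every cluster $H$ there is a $Z\in\CZ$ with $\wt H\equiv\wt Z$.
Partition the vertices $v\notin R$ into {\em cells}, according to their colour and the numbers
$[v,Z]$ and $[v,\wt Z]$ $(Z\in\CZ)$.
By Lemma~\ref{weight} these numbers are bounded elements of $\gamma+\ZZ$, so the number of cells is bounded.

If two clusters $H$ and $K$ lie in the same cell, then $\wt H\equiv\wt K$.
For a rich colour we have just seen this.
For a poor colour, take $Z\in\CZ$ of that colour with $Z\equiv H$.
Since $[v,Z]$ is constant on the cell, we get $Q_{KZ}=Q_{HZ}=1$, and so $K\equiv Z\equiv H$.

Call a cell $D$ {\em large} if it contains a cluster, and fix such a cluster $H_D$.
Let $X$ be the union of $R$ and the cells that are not large.
By Ramsey's theorem $|X|$ is bounded.

\begin{lem}\label{generic}
Let $v$ be a vertex and $D$ a large cell.
Then $(S-NN^\top)_{vu}=[v,\wt H_D]$ for all but a bounded number of vertices $u\in D$.
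\end{lem}

\begin{proof}
Sort the vertices $u\in D$ for which the equation fails by the value of $S_{vu}$,
and by the values of $N_{ua}$ for the indices $a$ with $N_{va}\neq0$.
This gives at most $2\cdot3^{q\tau}$ groups, and by Ramsey's theorem it suffices to show that no group contains a cluster.
Suppose $K$ is a cluster in one of the groups, and $u\in K$.
By Lemma~\ref{format} we have $[v,K]=S_{vu}$, and $N_{Ka}=N_{ua}$ whenever $N_{va}\neq0$.
Hence
\[
(S-NN^\top)_{vu}=[v,K]-\sum_aN_{Ka}N_{va}=[v,\wt K]=[v,\wt H_D],
\]
a contradiction.
\end{proof}

\subsection{The matrices $B$ and $E$}

Put $\varphi(v)=\wt H_D$ if $v$ lies in the large cell $D$, and $\varphi(v)=v$ if $v\in X$.
For an integer $\Lambda\geq0$, to be chosen below, define
\[
B_{uv}=[\varphi(u),\varphi(v)]_\Lambda\quad\mbox{and}\quad E=S-NN^\top-B.
\]
Both matrices are symmetric.
The entries of $B$ lie in $\gamma+\ZZ$, since the coefficients of each $\varphi(v)$ are integers with sum $1$.
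So $E$ is integral.
The blocks of $B$ are constant for the partition into the large cells and the single vertices of $X$.

We claim that $B_{vu}=[v,\wt H_D]$ for every vertex $v$ and every $u$ in a large cell $D$.
For $v\in X$ this is the definition.
Suppose $v$ lies in a large cell $D'$.
The number $[v,\wt H_D]$ is constant on $D'$.
Because $L\tau<T_0$, some vertex of $H_{D'}$ has the same products as $H_{D'}$ with all clusters occurring in $\wt H_D$.
So the constant equals $[H_{D'},\wt H_D]$, which is $[\wt H_{D'},\wt H_D]$ since $\wt H_D$ is orthogonal to every $e_a$.
This proves the claim.
By Lemma~\ref{generic}, each row of $E$ now has a bounded number of nonzero entries.

It remains to choose $\Lambda$.
Let $\widehat B_\Lambda$ be the Gram matrix, with respect to $[\cdot,\cdot]_\Lambda$, of the vectors $\wt H_D$ ($D$ large) and $v\in X$.
The matrix $B$ arises from $\widehat B_\Lambda$ by repeating rows and columns, so $n_-(B)=n_-(\widehat B_\Lambda)$.
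For large $\Lambda$ this number is at most $\nu(F_G)\leq k$.
The matrix $\widehat B_0$ has bounded order and bounded entries in $\gamma+\ZZ$,
so it belongs to a finite set that depends only on $k$, $\gamma$ and $t$.
By Lemma~\ref{formula} there is therefore a bounded $\Lambda$ for which $n_-(\widehat B_\Lambda)$ takes its minimum.
With this choice $n_-(B)\leq k$, and all entries of $B$ and $E$ are bounded.

\begin{ccl}\label{end}
If $G$ satisfies Assumption~\ref{asm}, then $A+\gamma J=B+NN^\top+E$ as in Theorem~\ref{main}$(iii)$,
where $\Delta$ depends only on $k$, $\gamma$ and $t$.
\end{ccl}

\section{Signed graphs}

In a signed graph the adjacency matrix has entries $0$ and $\pm1$.
A {\em signed pattern} is defined as before, but with entries $0$ and $\pm1$ in $Q$.
A heavy index with $Q_{hh}=-1$ gives a clique with all edges negative.
We take $\gamma=0$.
Lemmas~\ref{formula} and~\ref{extension} remain valid with the same proofs.
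In view of~\cite{CKLY} one might expect Theorem~\ref{main} to remain valid as well, but this already fails for $k=1$.

\begin{prp}\label{signed}
There is no finite set of signed patterns for which statements $(i)$ and $(ii)$ of Theorem~\ref{main}, with $k=1$,
are equivalent for all classes of signed graphs.
\end{prp}

\begin{proof}
For even $n\geq6$, let $P_n$ be the adjacency matrix of the $n$-cycle.
Let $F_n$ have heavy indices $1,\ldots,n$, on which $Q+J=2I+P_n$,
and one light index $v$ with $Q_{v1}=0$ and $Q_{vi}=-1$ for $i\neq1$.
The heavy block $2I+P_n-J$ has one negative eigenvalue.
Its kernel is spanned by the alternating vector $y$, and $[v,y]\neq0$.
So $\nu(F_n)=2$ by Lemma~\ref{formula},
and by Lemma~\ref{extension} we can choose $s_n$ such that $F_n(s_n)$ has two eigenvalues less than $-n$.

We claim that $\nu(F)\leq1$ if $F$ has fewer than $n$ indices and $F(4)$ is an induced subgraph of $F_n(s_n)$.
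A heavy part of $F(4)$ is not a coclique, because $F_n(s_n)$ has no coclique of order $3$.
If it is a negative clique, then every other vertex is negatively adjacent to at least one of its four vertices, and hence to all of them.
So its row in the matrix $Q+J$ of $F$ is zero.
If it is a positive clique, then it lies in a heavy part of $F_n(s_n)$, and two such cliques in the same part have equal rows.
After deleting zero rows and repeated rows, the heavy block of $Q+J$ is a proper principal submatrix of $2I+P_n$,
which is positive definite.
By Lemma~\ref{formula}, $Q+J+\Lambda I_\ell$ is positive semi-definite for large $\Lambda$, and the claim follows.

Now suppose a finite set as in the statement exists.
Each of its members $F$ has $\nu(F)\geq2$, for otherwise the class of all $F(t)$ would satisfy $(i)$ but not $(ii)$.
So the signed graphs $F_n(s_n)$ with $n$ large form a class that satisfies $(ii)$ with $t=4$, but not $(i)$.
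\end{proof}

It does not help to forbid the subgraphs up to switching.
Any switching of $F(8)$ contains $F'(4)$ for a switching $F'$ of $F$, and $\nu(F')=\nu(F)$.

\section{Recapitulation}

Proposition~\ref{finite} and Conclusion~\ref{end} supply the two missing parts of the proof of Theorem~\ref{main}.
Thus, for every $k$, the $k$-th eigenvalue from either end can only become large because of a large mixed extension of one of finitely many graphs,
and in the absence of these the exceptional eigenvalues come from a quotient matrix of bounded order.
The set $\CF$ is defined by an explicit condition on small matrices,
but our use of Dickson's lemma gives no bound on the order of its members.
It would be interesting to have such a bound, and to know which further families have to be excluded for signed graphs.

\end{document}
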